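\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Fam}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{Almost Fixed Points, Graphs of Groups, and the First $\ell^2$-Betti Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fern\'os and Valette determined when the fundamental group of a graph of groups has zero first $\ell^2$-Betti number, given that its vertex groups do. We give a short, self-contained proof. One direction rests on a cut-off lemma for convolution operators, the other on an inequality between masses of half-trees. No long exact sequence, dimension count or unbounded operator is needed, and the summability assumption on the edge groups is dropped. We also prove directly their criterion for the vanishing of reduced 1-cohomology when the vertex groups have Property (T).
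\end{abstract}

\section{Introduction}

\subsection{The first $\ell^2$-Betti number}

For a discrete group $G$, the vanishing of the first $\ell^2$-Betti number $\beta^1(G)$ has a geometric meaning: every affine isometric action of $G$ whose linear part is the regular representation has almost fixed points. In this paper we use only that description to prove the following result of Fern\'os and Valette \cite[Theorem 1]{FV}. Terminology is recalled in Section \ref{Prelim}.

\begin{Thm}\label{Betti}
Let $G$ be the fundamental group of a reduced graph of discrete groups $(\mathcal{G},X)$, all of whose vertex groups satisfy $\beta^1(G_v)=0$. Then $\beta^1(G)=0$ exactly when one of the following holds:
\begin{enumerate}
\item $X$ is a vertex $v$, so that $G=G_v$.
\item $X$ is a loop at a vertex $v$, and $G=\Z\ltimes G_v$.
\item $X$ is an edge $e$, and $G_e$ is normal in $G$ with quotient $\Z/2*\Z/2$.
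\item All edge groups are infinite.
\end{enumerate}
\end{Thm}

The graph $X$ may be infinite. The statement in \cite{FV} has the further hypothesis $\sum_e 1/|G_e|<\infty$, which we do not need.

The proof in \cite{FV} obtains vanishing by counting dimensions in the relative $L^2$-cohomology sequence of Cheeger and Gromov \cite{CG}. For the converse it uses Chiswell's Mayer-Vietoris sequence \cite{Chi} and a theorem of Guichardet \cite{Gui} when $G$ is non-amenable, and the classification of elementary actions on trees \cite{PV,dC} when $G$ is amenable. Chatterji, Hughes and Kropholler \cite{CHK}, extending work of L\"uck and of Tsouvalas, later computed $\beta^1(G)$ by a spectral sequence. They assume $\beta^1(G_e)=0$ for all edges, which Theorem \ref{Betti} does not.

The shortest earlier route that we know, and the closest to ours, is through the work of Peterson and Thom \cite{PT} on the ring $\mathcal{U}G$ of affiliated operators. From the self-injectivity of this ring and the dimension theory of its modules, they show that a subgroup $H$ of a countable group $G$ has $\beta^1(H)=0$ if and only if $H^1(H,\mathcal{U}G)=0$. Infinite subgroups fix no non-zero element of $\mathcal{U}G$, so vanishing propagates across infinite intersections (\cite[Sections 5 and 7]{PT}; see also \cite{BFS}). Finite edge groups can be treated by a Mayer-Vietoris dimension count \cite[Section 3]{PT}.

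We borrow the idea of propagation, and Proposition \ref{vanishing} below should be regarded as known. Our point is that the theory behind it can be replaced by one identity between bounded operators (Lemma \ref{cutoff}). For the converse, a single inequality at each vertex of $X$ produces cases 2 and 3 directly.

\subsection{Vertex groups with Property (T)}

Almost fixed points also give a quick proof of \cite[Theorem 3]{FV}. Let a locally compact group $G$ act continuously and without inversion on a tree. Write $V$ for the vertex set of the quotient graph and $A$ for an orientation of it. Choose lifts $\tilde v$ and $\tilde e$, with stabilizers $G_v$ and $G_e$, and elements $t_e\in G$ such that $\tilde e$ runs from $t_e^{-1}\widetilde{e_-}$ to $\widetilde{e_+}$. For a unitary $G$-module $M$, put
$$\iota:\prod_{v\in V}M^{G_v}\to\prod_{e\in A}M^{G_e},\qquad (\iota\varphi)_e=\varphi_{e_+}-t_e^{-1}\varphi_{e_-}.$$

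\begin{Thm}\label{Kazhdan}
Suppose that every $G_v$ has Property (T). Then:
\begin{enumerate}
\item[i)] $H^1(G,M)$ vanishes exactly when $\iota$ is surjective;
\item[ii)] $\overline{H}^1(G,M)$ vanishes exactly when the image of $\iota$ is dense for the product topology.
\end{enumerate}
\end{Thm}

We use Property (T) as in \cite{FV}, by projecting onto fixed points. Working on the tree itself removes the Mayer-Vietoris sequence and the computation of its connecting map.

Section \ref{Prelim} fixes notation, and Section \ref{SectCut} contains the cut-off lemma. Theorem \ref{Betti} is proved in Section \ref{SectBetti}. Theorem \ref{Kazhdan} is proved in Section \ref{SectT}, which depends only on Section \ref{Prelim}.

\section{Preliminaries}\label{Prelim}

\subsection{Affine actions}

Let $M$ be a unitary $G$-module. Cocycles $b\in Z^1(G,M)$ correspond to affine actions $\alpha(g)\xi=g\xi+b(g)$. The cocycle is a coboundary if and only if $\alpha$ has a fixed point. It is trivial in the reduced cohomology $\overline{H}^1(G,M)$ if and only if $\alpha$ has \emph{almost fixed points}: for every compact $Q\subset G$ and $\varepsilon>0$, some vector is moved by less than $\varepsilon$ by all of $\alpha(Q)$. We index nets by the directed set of these pairs $n=(Q,\varepsilon)$. For countable $G$, the reader may think of sequences.

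For discrete $G$, as in \cite[Section 5.2]{FV}, $\beta^1(G)$ is the von Neumann dimension of $\overline{H}^1(G,\ell^2G)$. For countable groups this agrees with the other usual definitions \cite[Theorem A and Section 2.1]{KPV}. All we need is the standard fact\footnote{See \cite[Section 1.2]{KPV}. Here is the reason. Let $N$ be the von Neumann algebra of $G$-equivariant operators on $\ell^2G$. The annihilator of a non-zero reduced class is a proper, strongly closed left ideal of $N$, hence equals $Np$ for a projection $p\neq1$. So the class generates a copy of $N(1-p)$, whose dimension is the trace of $1-p$, which is positive.} that
$$\beta^1(G)=0\iff\overline{H}^1(G,\ell^2G)=0.$$

\subsection{Trees}

An oriented edge $e$ has origin $e_-$, terminus $e_+$ and reverse $\bar e$; the pair $\{e,\bar e\}$ is a \emph{geometric edge}. Let $(\mathcal{G},X)$ be a graph of groups, with $X$ connected, and let $i(e)\in\{1,2,\dots,\infty\}$ be the index of the image of $G_e$ in $G_{e_-}$. The graph of groups is \emph{reduced} if $i(e)\geq2$ for every oriented edge $e$ that is not a loop.

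By Bass-Serre theory \cite[Section I.5]{Ser}, the fundamental group $G$ acts without inversion on a tree $\T$ with quotient $X$. The stabilizers are the conjugates of the vertex and edge groups, and each vertex above $e_-$ is the origin of exactly $i(e)$ edges above $e$.

For any continuous action of $G$ on a tree $\T$, let $C^1$ be the space of $G$-equivariant maps $\omega$ from the oriented edges of $\T$ to $M$ with $\omega(\bar y)=-\omega(y)$. For a map $f$ on vertices, put $df(y)=f(y_+)-f(y_-)$. Given $\omega\in C^1$ and a vertex $x_0$, sum along oriented geodesics to define
\begin{equation}\label{integrate}
f(x)=\sum_{y\in[x_0,x]}\omega(y),\qquad b(g)=f(gx_0).
\end{equation}
Then $df=\omega$. The map $x\mapsto f(gx)-gf(x)$ is killed by $d$, so it is constant, and therefore $f(gx)=gf(x)+b(g)$. Taking $x\in Gx_0$ shows that $b$ is a cocycle. It is continuous, since the stabilizer of $x_0$ is open.

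\section{On Asymptotically Invariant Vectors}\label{SectCut}

In this section and the next, $G$ is discrete. Call a net $(\zeta_n)$ in $\ell^2G$ \emph{asymptotically invariant} under a subgroup $K$ if $\|k\zeta_n-\zeta_n\|\to0$ for each $k\in K$. The norms $\|\zeta_n\|$ may be unbounded.

\begin{Lem}\label{cutoff}
For $j=1,\dots,r$, let $(\zeta^j_n)$ be asymptotically invariant under an infinite subgroup $K_j$. Then there are $G$-equivariant linear contractions $S_n$ of $\ell^2G$ such that $S_n\to1$ strongly and $\|S_n\zeta^j_n\|\to0$ for every $j$.
\end{Lem}

\begin{proof}
After a perturbation tending to $0$ in norm, each $\zeta_n^j$ has finite support. We drop $n$ from the notation. Let $R_j$ be right convolution by $\zeta^j$, that is, the bounded equivariant operator with $R_j\delta_g=g\zeta^j$. Put
$$S=\Big(1+\sum_jR_jR_j^*\Big)^{-1/2},\qquad U_j=SR_j.$$
(This is the usual bounded transform of the row $(R_1,\dots,R_r)$.) These operators are equivariant, $0\leq S\leq1$, and
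\begin{equation}\label{pyth}
S^2+\sum_jU_jU_j^*=1.
\end{equation}
In particular $\|U_j\|\leq1$. For a non-empty finite set $F\subset K_j$ we have
$$S\zeta^j=U_j\Big(\frac1{|F|}\sum_{k\in F}\delta_k\Big)+\frac1{|F|}\sum_{k\in F}S(\zeta^j-k\zeta^j).$$
The first term has norm at most $|F|^{-1/2}$ and the second tends to $0$. Since $F$ can be arbitrarily large, $\|S\zeta^j\|\to0$.

By equivariance $\langle U_j^*\delta_1,\delta_g\rangle=\langle\delta_{g^{-1}},U_j\delta_1\rangle$, so $\|U_j^*\delta_1\|=\|U_j\delta_1\|=\|S\zeta^j\|$. As $(1-S)^2\leq1-S^2$, identity (\ref{pyth}) gives
$$\|(1-S)\delta_1\|^2\leq\sum_j\|U_j^*\delta_1\|^2=\sum_j\|S\zeta^j\|^2\to0.$$
Hence $S\delta_g\to\delta_g$ for all $g$. Since $\|S\|\leq 1$, it follows that $S\to1$ strongly.
\end{proof}

\section{Proof of Theorem \ref{Betti}}\label{SectBetti}

\subsection{The conditions are sufficient}

\begin{Prop}\label{vanishing}
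Let $\Fam$ be a non-empty, conjugation-invariant family of infinite subgroups of $G$, with $\beta^1(H)=0$ for all $H\in\Fam$. Suppose that any two members are joined by a finite chain in $\Fam$ whose consecutive terms have infinite intersection. Then $\beta^1(G)=0$.
\end{Prop}

\begin{proof}
Let $b\in Z^1(G,\ell^2G)$, with affine action $\alpha$, and let $H\in\Fam$. As an $H$-module, $\ell^2G$ is a direct sum of copies of $\ell^2H$. Each component of $b|_H$ is a pointwise limit of coboundaries, hence so is $b|_H$. Thus there is an \emph{$H$-almost fixed} net $(\xi_n)$, meaning that $\alpha(h)\xi_n-\xi_n\to0$ for all $h\in H$.

Let $W$ be the set of finite sums of nets, each asymptotically invariant under some infinite subgroup. Let $H,H'\in\Fam$, let $(\xi_n)$ be $H$-almost fixed, and let $(\xi'_n)$ be $H'$-almost fixed. Since $k(\xi'_n-\xi_n)=\alpha(k)\xi'_n-\alpha(k)\xi_n$, the net $(\xi'_n-\xi_n)$ is asymptotically invariant under $H\cap H'$. So it lies in $W$ if $H\cap H'$ is infinite. Telescoping along a chain, we see that it lies in $W$ in every case.

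Now fix $H$ and $(\xi_n)$. For $g\in G$ the net $(\alpha(g)\xi_n)$ is $gHg^{-1}$-almost fixed, so $(\alpha(g)\xi_n-\xi_n)\in W$. Given a finite set $Q\subset G$, apply Lemma \ref{cutoff} to all the summands of these nets for $g\in Q$. Then, for $g\in Q$,
$$\alpha(g)S_n\xi_n-S_n\xi_n=S_n\big(\alpha(g)\xi_n-\xi_n\big)+(1-S_n)b(g)\to0.$$
Hence $\alpha$ has almost fixed points.
\end{proof}

This gives the ``if'' part of Theorem \ref{Betti}. Case 1 is the hypothesis, so suppose that $X$ has an edge. If all edge groups are infinite, take for $\Fam$ the vertex stabilizers of $\T$; geodesics provide the chains.

There remain cases 2 and 3 with $G_e$ finite. (In case 2 the normal subgroup $G_v$ fixes every vertex of $\T$, so $G_v=G_e$.) In both cases $G$ has infinite cyclic subgroups of finite index, and we take these for $\Fam$. Here $\beta^1(\Z)=0$ because $t-1$ has dense range on $\ell^2\Z$, for $t$ a generator.

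\subsection{The conditions are necessary}

This direction needs no hypothesis on the vertex groups. It starts from two classical devices: the Haagerup cocycle of a tree, restricted to one orbit of edges, and Guichardet's normalization of almost fixed points \cite{Gui}.

\begin{Prop}\label{necessary}
Let $G$ be the fundamental group of a reduced graph of groups $(\mathcal{G},X)$ with a finite edge group $G_a$. If $\beta^1(G)=0$, then $\{a,\bar a\}$ is the only geometric edge of $X$. Moreover $i(a)=i(\bar a)=1$ if $a$ is a loop, and $i(a)=i(\bar a)=2$ otherwise.
\end{Prop}

\begin{proof}
\textbf{Step 1: almost invariant unit vectors.} Let $\tilde a$ be an edge of $\T$ above $a$, with origin $x_0$ and finite stabilizer $K$. Define $\omega\in C^1$, with values in $\ell^2G$, by $\omega(g\tilde a)=\one_{gK}$, and by $\omega=0$ on edges not above $\{a,\bar a\}$. Let $b$ be the cocycle (\ref{integrate}). Distinct cosets of $K$ are disjoint, so $\|b(g)\|^2$ is $|K|$ times the number of edges of $[x_0,gx_0]$ above $\{a,\bar a\}$.

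Each vertex above an endpoint of $a$ is the origin of at least two edges above $\{a,\bar a\}$. This is automatic if $a$ is a loop, and holds by reducedness otherwise. So some geodesic ray from $x_0$ consists of such edges. Every second vertex of this ray lies in $Gx_0$, hence $b$ is unbounded.

As $\beta^1(G)=0$, there is a net $(\xi_n)$ with $\xi_n-g\xi_n\to b(g)$ for all $g$. From $\|b(g)\|\leq2\liminf\|\xi_n\|$ we get $\|\xi_n\|\to\infty$. So the unit vectors $u_n=\xi_n/\|\xi_n\|$ satisfy $\|gu_n-u_n\|\to0$ for all $g$.

\medskip\noindent
\textbf{Step 2: weighing half-trees.} For an oriented edge $y$ of $\T$, let $P_y$ be the set of $g\in G$ such that $gx_0$ is closer to $y_+$ than to $y_-$. By compactness we may pass to a subnet along which
$$m(y)=\lim_n\|\one_{P_y}u_n\|^2\in[0,1]$$
exists for every $y$. Since $P_{gy}=gP_y$, Step 1 shows that $m$ is $G$-invariant, so it descends to the oriented edges of $X$. The sets $P_y$ and $P_{\bar y}$ are complementary, and distinct edges with the same origin give disjoint sets. Therefore, for every edge $e$ and vertex $v$ of $X$,
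\begin{equation}\label{mass}
m(e)+m(\bar e)=1,\qquad\sum_{e:\,e_-=v}i(e)\,m(e)\leq1,
\end{equation}
with the convention $\infty\cdot0=0$.

If $e$ is a loop at $v$, then $e$ and $\bar e$ together contribute at least $1$ to the sum at $v$. If $e$ is not a loop, then $i(e),i(\bar e)\geq2$ forces $m(e),m(\bar e)\leq\frac12$. Hence both masses equal $\frac12$, both indices equal $2$, and $e$ contributes $1$ to the sum at $e_-$. It follows that no vertex meets two geometric edges. As $X$ is connected, $\{a,\bar a\}$ is its only geometric edge.

We have already found the indices when $a$ is not a loop. If $a$ is a loop at $v$, the two images of $G_a$ in $G_v$ have the same finite order. So $i(a)=i(\bar a)$, and (\ref{mass}) gives $i(a)\leq1$.
\end{proof}

To finish the proof of Theorem \ref{Betti}, suppose that $\beta^1(G)=0$ and that case 4 fails, so that Proposition \ref{necessary} applies. If $a$ is a loop, both embeddings of $G_a$ in $G_v$ are onto, and $G=\Z\ltimes G_v$. Otherwise $G$ is an amalgam in which $G_a$ has index $2$ in both factors. Then $G_a$ is normal in $G$, with quotient $\Z/2*\Z/2$. \hfill$\square$

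\section{Proof of Theorem \ref{Kazhdan}}\label{SectT}

Let $C^0$ be the space of $G$-equivariant maps from the vertices of the tree to $M$. Evaluation at the chosen lifts identifies $d:C^0\to C^1$ with $\iota$, and pointwise convergence with the product topology.

Let $\alpha$ be a continuous affine action with linear part $M$. Call a map $f$ from the vertices to $M$ an \emph{$\alpha$-map} if $f(gx)=\alpha(g)f(x)$ for all $g$ and $x$. In that case $df\in C^1$, and the $\alpha$-maps are exactly the maps $f-\varphi$ with $\varphi\in C^0$.

By (\ref{integrate}), every element of $C^1$ is $df$ for some such pair $(\alpha,f)$. Also, every $\alpha$ occurs in such a pair. Indeed, by Delorme's theorem \cite[Theorem 2.12.4]{BHV}, a continuous affine isometric action of a Property (T) group on a Hilbert space has a fixed point. So we may choose $f(\tilde v)$ fixed by $\alpha(G_v)$ and extend equivariantly. It therefore suffices to prove the following two statements for each pair $(\alpha,f)$.

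\medskip\noindent
\textbf{(i)} \emph{$df\in dC^0$ if and only if $\alpha$ has a fixed point.} Both conditions say that some $\alpha$-map is constant.

\medskip\noindent
\textbf{(ii)} \emph{$df\in\overline{dC^0}$ if and only if $\alpha$ has almost fixed points.} The first condition says that $df_n\to0$ pointwise for some net of $\alpha$-maps $f_n$. If it holds, then
$$\alpha(g)f_n(x_0)-f_n(x_0)=\sum_{y\in[x_0,gx_0]}df_n(y)\to0.$$
The convergence is uniform on each compact set $Q$, because $Qx_0$ is finite.

Conversely, suppose that $\alpha(g)\xi_n-\xi_n\to0$ uniformly on compact sets. Let $f_n$ be the $\alpha$-map for which $f_n(\tilde v)$ is the $\alpha(G_v)$-fixed point nearest to $\xi_n$. The vector $\eta=\xi_n-f_n(\tilde v)$ is orthogonal to $M^{G_v}$, and $g\eta-\eta=\alpha(g)\xi_n-\xi_n$ for $g\in G_v$. If $(Q_v,\kappa_v)$ is a Kazhdan pair for $G_v$ with $Q_v$ compact, then
$$\kappa_v\|\xi_n-f_n(\tilde v)\|\leq\sup_{g\in Q_v}\|\alpha(g)\xi_n-\xi_n\|\to0.$$
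So for every vertex $x=g\tilde v$,
$$\|f_n(x)-\xi_n\|\leq\|f_n(\tilde v)-\xi_n\|+\|\alpha(g)\xi_n-\xi_n\|\to0.$$
Applying this at the two ends of an edge shows that $df_n\to0$ pointwise. \hfill$\square$

\end{document}
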